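\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bpgm}{BP^{((G))}\langle m\rangle}
\newcommand{\bprn}{BP_\R\langle n\rangle}
\newcommand{\HZ}{H\underline{\Z}}
\newcommand{\HF}{H\underline{\F}_2}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dft}{def}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Chromatic defect of connective higher real $K$-theories]{On the chromatic defect of connective models of higher real $K$-theories}
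\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analogue of Wood's theorem for the connective higher real $K$-theories of every height: the fixed points of $\bpgm$ become complex-orientable after tensoring with a finite complex with even cells. In particular they have finite chromatic defect in the sense of Carrick. For $G=C_2$ we determine the defect, showing that it equals $2^n$ for $\bprn^{C_2}$. Above height $2$ the $MU$-homology of $\bpgm^G$ has torsion in odd degrees, so the obstructions need not vanish for reasons of parity. We kill them using regular sequences of transfers.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a nontrivial cyclic $2$-group, let $m\ge0$, and set $h=m|G|/2$. The $G$-spectra $\bpgm$ of Hill--Hopkins--Ravenel \cite{HHR} and Beaudry--Hill--Shi--Zeng \cite{BHSZ} provide connective counterparts of the height $h$ higher real $K$-theories $E_h^{hH}$, for $H\subset G$. Their fixed points are fp spectra of type $h$ \cite{CHfp}. When $G=C_2$ and $m=n$ they are written $\bprn$, and the first examples of fixed points are $ko$ and $tmf_0(3)$ \cite{HM}.

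Two basic tools at low heights are Wood's equivalence $C\eta\otimes ko\simeq ku$ and its analogue $DA(1)\otimes tmf\simeq tmf_1(3)$ (see \cite{Mathew}). Carrick \cite{defect} gave a framework for results of this kind. A spectrum $Y$ is \emph{complex-orientable} if $Y\to MU\otimes Y$ has a retraction. It is \emph{Wood-type} if $F\otimes Y$ is complex-orientable for some nonzero finite spectrum $F$ with $BP_*F$ projective. Its \emph{chromatic defect} $\dft(Y)$ is the least $\ell$ such that $X(\ell)\otimes Y$ is complex-orientable, where $X(\ell)$ is Ravenel's Thom spectrum over $\Omega SU(\ell)$. Wood-type spectra have finite defect \cite[Theorem 1.6]{defect}.

The periodic theories are understood. The spectra $E_h^{hG}$ are Wood-type by a theorem of Meier--Naumann--Noel (see \cite{defect}), and Carrick showed that $\dft(E_h^{hG})=2^h$ and $\dft(ER(n))=2^n$. He left the defect of the connective theories as a problem \cite[Remark 1.13]{defect}. Even its finiteness is not formal, since the connective image of $J$ spectrum is an fp spectrum of infinite defect \cite[Remark 1.16]{defect}.

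\begin{theorem}\label{thm1}
For all $G$ and $m$, there is a nonzero finite spectrum $F$ with even cells such that $F\otimes\bpgm^H$ is complex-orientable for every $H\subset G$. Thus $\bpgm^H$ is Wood-type, and if $H$ is nontrivial then
\[2^h\le\dft\big(\bpgm^H\big)<\infty.\]
\end{theorem}

For $G=C_2$ we show that the lower bound is attained at every height.

\begin{theorem}\label{thm2}
For all $n\ge0$, the chromatic defect of $\bprn^{C_2}$ is $2^n$.
\end{theorem}

To our knowledge, finiteness of the defect was known only for $h\le2$, where suitable forms of these theories are modules over $ko$ or $tmf$. (For $G=C_4$ this is work of Quinn reported in \cite{C4}.) The natural approach at higher heights is through evenness. Carrick's criterion for fp spectra \cite[Theorem 1.9]{defect} has this form, and Devalapurkar expected the homology of $\bprn^{C_2}$ with respect to the summand $T(n)$ of $X(2^n)$ to be even \cite[Remark 3.3.18]{Dev}. Carrick and Hill \cite{CHMU} showed, however, that $MU_*\bpgm^G$ has torsion in odd degrees whenever $h>2$, which rules this out.

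Our starting point is the method by which they found this torsion. Following \cite{CHR}, they tensor $\bpgm$ with the inflation of a spectrum and compute equivariantly, where transfers are available. Their slice differentials $d_3(t_1)=a_\sigma\overline v_1$ and $d_7(t_2)=a_\sigma w_{2\sigma}\overline v_2$ reflect the fact that the $v_i$ become transfers after inflating $BP$. We inflate $X(\ell)$ or a finite complex instead. Rather than run the spectral sequence, we observe that coning off a \emph{regular sequence of transfers} loses no class in the kernel of restriction. The obstruction to a complex orientation is such a class, so it can be studied in a quotient where the chromatic information has been removed.

Only the $MU^{((G))}$-module structure of $\bpgm$ is used. This matters because the multiplicative structures constructed in \cite{QZ} do not make the fixed points into rings.

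\begin{remark}
Since $F$ has type $0$, Theorem \ref{thm1} places $\bpgm^H$ in the thick tensor ideal generated by $MU$. Its Adams--Novikov spectral sequence therefore has a horizontal vanishing line on a finite page. It also extends to the $\Z$-indexed spectral sequence of \cite[Theorem 1.22]{defect}.
\end{remark}

\begin{remark}
We do not determine the exact defect when $|G|>2$. The complex $F$ produced below is very large, and the resulting upper bound is far from $2^h$.
\end{remark}

\subsection*{Summary}
Section \ref{sec:2} collects what we need about $\bpgm$ and proves the detection result for transfers. In Section \ref{sec:3} we prove a Wood splitting for each Postnikov truncation of the sphere. These are combined in Section \ref{sec:4} to give Theorem \ref{thm1}. In Section \ref{sec:5} we prove Theorem \ref{thm2} by writing down an orientation on geometric fixed points and lifting it.

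All spectra are $2$-local, $\Z$ means $\Z_{(2)}$, and $H^*$ denotes mod $2$ cohomology.

\section{Inflation and transfers}\label{sec:2}

We regard a spectrum $Z$ as a $G$-spectrum by inflation, without changing notation. Then $(Z\otimes V)^H\simeq Z\otimes V^H$ for every $G$-spectrum $V$. We call $V$ \emph{bounded above} if every $V^H$ is.

Let $\bP=\Sigma^{-2}\CP^\infty$, and define $C$ by the cofiber sequence $C\xrightarrow{\partial}\bS\to\bP$. By \cite[Section 2.1]{defect}, a spectrum $Y$ is complex-orientable if and only if $Y\to\bP\otimes Y$ has a retraction. (Such a retraction is the same as a complex orientation of the ring $F(Y,Y)$.)

\begin{lemma}\label{lem:criterion}
Let $V$ be a $G$-spectrum, $X$ a ring spectrum and $L$ a left $X$-module. If the unit $V\to V\otimes X$ extends over $\bP\otimes V$, then $V^H\otimes L$ is complex-orientable for all $H\subset G$.
\end{lemma}
\begin{proof}
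The composite $\bP\otimes V^H\otimes L\to V^H\otimes X\otimes L\to V^H\otimes L$ is a retraction.
\end{proof}

\subsection{Recollections}
Write $M=MU^{((G))}$, a connective $G$-commutative ring, and let $B=\pi_*^eM$. Write $E=\bpgm$. As in \cite{HHR,BHSZ}, this is a connective $M$-module, obtained by coning off $G$-orbits of classes using twisted monoid rings. Its underlying module is a tensor product $\bigotimes_j M^e/r_j$ over $M^e$, where the $r_j$ form part of a set of polynomial generators of $B$. Moreover
\[S:=\pi_*^eE=B/(r_1,r_2,\ldots)=\Z[G\cdot t_1,\ldots,G\cdot t_m]\]
is a polynomial ring on $h$ generators of positive degree.

The $C_2$-equivariant maps $BP_\R\to MU_\R\to M$ give classes $\overline v_i\in\pi^{C_2}_{(2^i-1)\rho_2}M$ restricting to $v_i\in B$. They also give a complex orientation $x$ of $M^e$. Let $I_i=(2,v_1,\ldots,v_{i-1})$. Each $g\in G$ carries the formal group law to a strictly isomorphic one, so $g$ preserves $I_i$ and $gv_i\equiv v_i$ mod $I_i$.

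The generator $\iota$ of $C_2\subset G$ acts on $B_{2d}$ by $(-1)^d$. Since $x$ comes from a Real orientation, for $i\ge1$ we have
\begin{equation}\label{eq:iota}
\iota(x)=-[-1](x)\equiv x+v_ix^{2^i}\mod (I_i,x^{2^i+1}).
\end{equation}

We will use the following results of Carrick and Hill.

\begin{theorem}[{\cite[Corollaries 3.2 and 3.3, Theorem 2.16]{CHfp}}]\label{thm:CH}
\leavevmode
\begin{enumerate}
\item The sequence $(2,v_1,\ldots,v_h)$ is regular in $S$, and $S/I_{h+1}$ is finite.
\item The fiber of $E\to F(EG_+,E)$ is bounded above.
\end{enumerate}
\end{theorem}

The spectrum $X=X(\ell)$ is an $\mathbb E_2$-ring, and it carries a class $x_X\in\widetilde X^2(\CP^\ell)$ restricting to the unit on $\CP^1$. We have $\pi_*^e(M\otimes X)=B[b_1,\ldots,b_{\ell-1}]$, where $x_X=\sum_{k<\ell}b_kx^{k+1}$ and $b_0=1$ (see \cite[Section 6.5]{Rav}). Likewise $\pi_*^e(E\otimes X)=S[b_1,\ldots,b_{\ell-1}]$. The class $x_X$ is fixed by $\iota$. Comparing coefficients using (\ref{eq:iota}), we find that modulo $I_i$
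\begin{equation}\label{eq:bk}
\iota(b_k)\equiv b_k\quad(k<2^i-1),\qquad \iota(b_{2^i-1})\equiv b_{2^i-1}+v_i,
\end{equation}
whenever these classes are defined.

\subsection{Regular sequences of transfers}
For $M$-modules $T$ and $V$, let $[T,V]^G$ denote homotopy classes of $M$-module maps. Let $[T,V]^e$ denote homotopy classes of $M^e$-module maps between the underlying modules.

We say that a map of $M$-modules is a \emph{transfer} if it factors through an induced module $G_+\otimes V$. For example, if $R$ is an $M$-algebra, then multiplication by $\tr_e^G(\theta)\in\pi_\bigstar^GR$ is a transfer. Induced modules are also coinduced, so a transfer annihilates every map whose underlying map is null.

\begin{proposition}\label{prop:detect}
Let $W_0\to W_1\to\cdots\to W_l$ be $M$-modules in which $W_{i+1}$ is the cofiber of a transfer $j_i:S^{U_i}\otimes W_i\to W_i$, for some representation $U_i$. Suppose each $j_i$ induces an injection on $\pi_*^e(E\otimes_MW_i)$. Let $T=Q\otimes E$, where $Q$ is a shift of $\bP$ or of $C$. Then
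\[[T,E\otimes_MW_0]^G\to[T,E\otimes_MW_l]^G\]
is injective on the kernel of restriction to the trivial group.
\end{proposition}
\begin{proof}
We first show that $j_i$ is injective on $[T,E\otimes_MW_i]^e_*$. In this paragraph we work with underlying modules and tensor over $M^e$. Since $M^e\otimes Q$ is a sum of shifts of $M^e$, we may replace $T$ by $E$.

Multiplication by $r_j$ on $M^e/r_j$ vanishes on the bottom cell. It is therefore null, because $M^e/r_j$ has no odd homotopy. Hence $r_j$ acts by zero on $E$. Let $E_k=\bigotimes_{j\le k}M^e/r_j$, with dual $DE_k$. It follows inductively that $DE_k\otimes E$ is a finite sum of shifts of $E$ and that $DE_{k+1}\otimes E\to DE_k\otimes E$ has a section. Thus
\[[E,E\otimes W]^e_*\cong\lim_k\pi_*(DE_k\otimes E\otimes W),\]
and each term on the right is a finite sum of shifts of $\pi_*(E\otimes W)$, naturally in $W$. This proves the claim.

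Now suppose $\alpha\in[T,E\otimes_MW_i]^G$ has trivial restriction and dies in $E\otimes_MW_{i+1}$. Then $\alpha=j_i\alpha'$ for some $\alpha'$. By the claim, $\alpha'$ has trivial restriction. Since $j_i$ is a transfer, $\alpha=0$. The result follows by induction on $l$.
\end{proof}

\section{Wood splittings for truncations of the sphere}\label{sec:3}

Call a spectrum an \emph{even complex} if it is nonzero and finite and has only even cells. For such an $F$, write $\End F=F\otimes DF$.

The Steenrod algebra acts on the cohomology of a spectrum with even cells through its quotient $\cP$ by the two-sided ideal generated by $Sq^1$. Let $\cP(r)\subset\cP$ be the finite Hopf subalgebra generated by $Sq^2,Sq^4,\ldots,Sq^{2^{r+1}}$. For every $r$ there is an even complex whose cohomology is free over $\cP(r)$. This is proved in \cite[Section 3]{defect} using the idempotents of J.~Smith.

\begin{lemma}\label{lem:kill}
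Let $\phi_1,\ldots,\phi_l\in H^*BP$ have positive degree. There is an even complex $F$ and a map $\theta:BP\to BP\otimes\End F$ extending the unit such that $(\phi_j\otimes1)\circ\theta=0$ for all $j$.
\end{lemma}
\begin{proof}
The module $H^*BP$ is generated by the Thom class $u$. So for large $r$ we have $\phi_j=a_ju$ with $a_j\in\cP(r)$ of positive degree. Choose $F$ with $H^*F$ free over $\cP(r)$, and let $Q=D\End F$. Then $H^*Q$ is also free.

The dual $Q\to\bS$ of the unit defines a class $e\in H^0Q$ killed by all operations of positive degree. By freeness $e=\Lambda e'$, where $\Lambda$ is the top class of $\cP(r)$. Set
\[\overline\theta=\Lambda(u\otimes e')\in H^0(BP\otimes Q).\]
This class restricts to $e$ on $\bS\otimes Q$. It is killed by each $a_j$, since $a_j\Lambda=0$.

The spectra $Q$ and $(BP/\bS)\otimes Q$ have even cells. Hence the map $Q\to\bS\to BP$ extends over $BP\otimes Q$, and every class in $H^0((BP/\bS)\otimes Q)$ lifts to $BP$-cohomology. We can therefore choose an extension $BP\otimes Q\to BP$ which reduces to $\overline\theta$. Its adjoint $\theta$ extends the unit, and $(\phi_j\otimes1)\circ\theta$ is adjoint to $a_j\overline\theta=0$.
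\end{proof}

\begin{proposition}\label{prop:truncated}
For each $s\ge0$ there is an even complex $F$ such that the unit $\bS\to\tau_{\le s}\bS\otimes\End F$ extends over $BP$, and hence over $\bP$.
\end{proposition}
\begin{proof}
The positive stable stems are finite. So $\tau_{\le s}\bS\to H\Z$ is a finite composite of maps $Y'\to Y$ sitting in cofiber sequences
\[Y'\to Y\xrightarrow{k}\Sigma^qH\F_2.\]
The statement holds for $H\Z$ with $F=\bS$. It is enough to pass from $Y$ to $Y'$.

Suppose $f:BP\to Y\otimes\End F$ extends the unit. The spectrum $\Sigma^qH\F_2\otimes\End F$ is a finite sum of shifts of $H\F_2$, so $(k\otimes1)f$ is a finite list of classes $\phi_j\in H^*BP$. Those of degree zero vanish because the unit lifts to $Y'$. Take $F'$ and $\theta$ as in Lemma \ref{lem:kill} for the remaining classes. Then
\[(f\otimes1)\theta:BP\to Y\otimes\End(F\otimes F')\]
extends the unit and is killed by $k$, so it lifts to $Y'\otimes\End(F\otimes F')$.

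On $\bS$, this lift differs from the unit by a map factoring through the $H\F_2$-module $\Sigma^{q-1}H\F_2\otimes\End(F\otimes F')$. Any map from $\bS$ to an $H\F_2$-module extends over $BP$. Subtracting such an extension completes the induction. Finally, the complex orientation $\bP\to BP$ is a map under $\bS$.
\end{proof}

\section{Wood splittings for $\bpgm^H$}\label{sec:4}

We now produce a regular sequence of transfers whose quotient is bounded above. Set $\nu_0=\tr_e^G(1)\in\pi_0^GM$ and
\[\nu_i=N_{C_2}^G(\overline v_i^2)\in\pi^G_{2(2^i-1)\rho_G}M\qquad(1\le i\le h).\]
These degrees are orientable representations, so the restriction of $\nu_i$ is a $G$-invariant element of $B$. We denote it by $\nu_i$ as well. In $B$ we have $\nu_0=|G|$. For $i\ge1$ the degree of $\nu_i$ is divisible by $4$, and
\begin{equation}\label{eq:nu}
\nu_i\equiv v_i^{|G|}\mod I_i.
\end{equation}

\subsection{The classes $\nu_i$ become transfers}
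In this subsection $F$ is an even complex with $H^*F$ free over $\cP(h)$, and $R=M\otimes\End F$. We begin with the underlying homotopy groups.

\begin{lemma}\label{lem:algtransfer}
For $1\le i\le h$, some power of $\nu_i$ has the form $\sum_{g\in G}g\theta$ with $\theta\in\pi_*^eR$ homogeneous.
\end{lemma}
\begin{proof}
Let $V=\pi_*^e(M\otimes F)=B\otimes_{MU_*}MU_*F$. This is a finite free $B$-module, and $\pi_*^eR=\End_B(V)$ with $G$ acting by conjugation. The formula $\iota'(y)=(-1)^{|y|/2}\iota(y)$ defines a $B$-linear involution of $V$.

Let $\mathfrak p$ be a prime of $B$ not containing $I_{h+1}$, with residue field $\kappa$. We claim that $\iota'$ makes $V_\kappa=\kappa\otimes_BV$ a projective $\kappa[C_2]$-module. This is clear if $2\notin\mathfrak p$. Otherwise $I_k\subset\mathfrak p$ and $v_k\notin\mathfrak p$ for some $1\le k\le h$.

Choose a homogeneous basis of $MU_*F$, and filter $V_\kappa$ by the degrees of the basis elements. Write $\iota(x)=\sum c_jx^{j+1}$. Then $\iota$ acts on $MU_*F$ as $\sum_Jc^Js_J$, where the $s_J$ are the Landweber--Novikov operations. By (\ref{eq:iota}), the operator $\iota'-1$ on $V_\kappa$ lowers filtration by at least $2(2^k-1)$. Its leading term is $v_k$ times the Milnor primitive $P^1_k\in\cP(h)$, acting on $H^*DF$. By freeness, $P^1_k$ has rank $\frac12\dim V_\kappa$. So $\iota'-1$ has at least this rank, and $V_\kappa$ is a free $\kappa[C_2]$-module. This proves the claim.

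Hence the identity of $V_\kappa$ has the form $\overline\theta+\iota'\overline\theta\iota'$. Lift $\overline\theta$ to an endomorphism $\theta$ of $V_{\mathfrak p}$. Then $\theta+\iota'\theta\iota'$ is an automorphism commuting with $\iota'$, and multiplying by its inverse shows that the identity of $V_\mathfrak p$ has the same form. It follows that the ideal
\[\{c\in B: c\cdot\mathrm{id}=\theta+\iota'\theta\iota'\text{ for some }\theta\in\End_B(V)\}\]
is not contained in $\mathfrak p$. Its radical therefore contains $I_{h+1}$, and in particular $\nu_i$.

So some power of $\nu_i$ equals $\theta+\iota'\theta\iota'$. We may take $\theta$ homogeneous of degree divisible by $4$, and then $\iota'\theta\iota'=\iota\theta\iota$. Thus $1$ is a $C_2$-trace in the ring $A=\End_B(V)[\nu_i^{-1}]$, which gives $\widehat H^*(C_2;A)=0$.

It remains to see that $\widehat H^0(G;A)=0$. This is the cyclic case of Chouinard's theorem \cite{Cho}, and we recall the argument for $G\neq C_2$. Inflation $H^*(G/C_2;A^{C_2})\to H^*(G;A)$ is an isomorphism. A generator of $H^2(G/C_2;\Z)$ acts bijectively on the source in positive degrees, and it inflates to twice a generator of $H^2(G;\Z)$. So $2$ acts bijectively on the $|G|$-torsion groups $H^{>0}(G;A)$, and they vanish. Then $\widehat H^0(G;A)\cong H^2(G;A)=0$. Clearing denominators and taking homogeneous parts gives the result.
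\end{proof}

To make this statement equivariant we use the familiar fact that the kernel of restriction is nilpotent over a finite free complex (compare \cite{MNN}).

\begin{proposition}\label{prop:transfer}
For $k$ sufficiently large, the images of $\nu_0^k,\ldots,\nu_h^k$ in $\pi_\bigstar^GR$ lie in the image of $\tr_e^G$.
\end{proposition}
\begin{proof}
The image of the transfer is a two-sided ideal containing $\nu_0$. So it suffices to show that it contains some power of $\nu_i$ for each $i\ge1$.

Since $\Phi^{C_2}BP_\R\simeq H\F_2$ \cite{HK}, we have $a_\sigma^c\overline v_i=0$ for some $c$. Applying the norm gives $a_U\nu_i=0$, where $U=\Ind_{C_2}^G(c\sigma)$. The element $\iota$ acts on $U$ by $-1$, so $G$ acts freely on the unit sphere $S(U)$. Let $d=\dim U$.

By Lemma \ref{lem:algtransfer}, there is a class $z=\nu_i^t-\tr_e^G(\theta)$ with trivial restriction. Let $\widetilde G$ be the cofiber of $G_+\to S^0$. Then $z$ factors through a suspension of $S^0\to\widetilde G$, so $z^d$ factors through a suspension of $S^0\to\widetilde G^{\otimes d}$. The underlying spectrum of $\widetilde G^{\otimes d}$ is $(d-1)$-connected, and $S(U)$ is a free complex of dimension $d-1$. Hence $S^0\to\widetilde G^{\otimes d}$ factors through $a_U:S^0\to S^U$.

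Thus $z^d$ is divisible by $a_U$, and $\nu_iz^d=0$. Expanding this product shows that $\nu_i^{td+1}$ lies in the image of the transfer.
\end{proof}

\subsection{The splitting}
The quotient by these classes is small enough for Proposition \ref{prop:truncated} to apply.

\begin{lemma}\label{lem:bounded}
For every $k\ge1$, the sequence $(\nu_0^k,\ldots,\nu_h^k)$ is regular in $S$. If $K=E/(\nu_0^k,\ldots,\nu_h^k)$ is the iterated cofiber, then the spectrum $Z$ of $G$-equivariant $M$-module maps from $E$ to $K$ is bounded above.
\end{lemma}
\begin{proof}
By (\ref{eq:nu}), the sequence generates an ideal with the same radical as $I_{h+1}$. The quotient of $S$ by it is therefore finite, by Theorem \ref{thm:CH}(1). So the sequence is a homogeneous system of parameters in the Cohen--Macaulay ring $S$, which has dimension $h+1$, and it is regular.

It follows that $\pi_*^eK$ is finite, so $F(EG_+,K)$ is bounded above. The fiber of $K\to F(EG_+,K)$ is built from finitely many representation sphere suspensions of the corresponding fiber for $E$. It is bounded above by Theorem \ref{thm:CH}(2). Hence $K$ is bounded above. Since $E$ is connective, it is built from cells $M\otimes G/H_+\otimes S^j$ with $j\ge0$, and so $Z$ is bounded above.
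\end{proof}

\begin{proposition}\label{prop:wood}
There is an even complex $F$ such that the unit $E\to E\otimes\End F$ extends to an $M$-module map $\bP\otimes E\to E\otimes\End F$.
\end{proposition}
\begin{proof}
Choose an even complex $F_1$ with cohomology free over $\cP(h)$, and choose $k$ as in Proposition \ref{prop:transfer}. Let $K$ and $Z$ be as in Lemma \ref{lem:bounded}, and choose $s\ge0$ with $\pi_jZ=0$ for $j>s$. Let $F_2$ be the complex given by Proposition \ref{prop:truncated} for this $s$, and set $F=F_1\otimes F_2$.

The obstruction to the extension is
\[\alpha:C\otimes E\xrightarrow{\partial\otimes1}E\to E\otimes\End F.\]
It has trivial restriction because $M^e$ is complex-oriented. Let
\[W_i=M/(\nu_0^k,\ldots,\nu_{i-1}^k)\otimes\End F.\]
Multiplication by $\nu_i^k$ is a transfer on $M\otimes\End F_1$, and hence on $W_i$. It is injective on $\pi_*^e(E\otimes_MW_i)$, since this is a free module over $S/(\nu_0^k,\ldots,\nu_{i-1}^k)$. By Proposition \ref{prop:detect}, it is enough to show that $\alpha$ dies in $K\otimes\End F$.

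The quotient map $E\to K$ defines a map $\bS\to Z$, which factors through $\tau_{\le s}\bS$. By the choice of $F_2$, the map $\bS\to Z\otimes\End F_2$ extends over $\bP$. Equivalently, $E\to K\otimes\End F_2$ extends over $\bP\otimes E$. So $\alpha$ dies in $K\otimes\End F$.
\end{proof}

\subsection{The lower bound}
As for the periodic theories in \cite{defect}, the bound comes from the fact that $\iota$ moves every coordinate in degree $2^h$.

\begin{proposition}\label{prop:lower}
If $H$ is nontrivial, then $\dft(E^H)\ge2^h$.
\end{proposition}
\begin{proof}
We may assume $h\ge1$. Let $X=X(2^h-1)$. If $\dft(E^H)<2^h$, then $E^H\otimes X$ is complex-orientable, so the unit $\bS\to E^H\otimes X$ extends over $\bP$. Restricting to the trivial group gives an $\iota$-invariant class
\[y=x+\cdots\in(E^e\otimes X)^*(\CP^\infty)=A[[x]],\qquad A=S[b_1,\ldots,b_{2^h-2}].\]
By (\ref{eq:bk}), $\iota$ acts trivially on $A/I_h$. Then (\ref{eq:iota}) gives
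\[0=\iota(y)-y\equiv v_hx^{2^h}\mod(I_h,x^{2^h+1}).\]
This contradicts Theorem \ref{thm:CH}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Lemma \ref{lem:criterion} to Proposition \ref{prop:wood}, with $X=\End F$ and $L=F$. This shows that $F\otimes E^H$ is complex-orientable for all $H$. The defect is finite by \cite[Theorem 1.6]{defect}, and the lower bound is Proposition \ref{prop:lower}.
\end{proof}

\section{The chromatic defect of $\bprn^{C_2}$}\label{sec:5}

We now take $G=C_2$, so that $M=MU_\R$, $E=\bprn$ and $S=\Z[v_1,\ldots,v_n]$. Set
\[\ell=2^n,\qquad X=X(\ell),\qquad R=M\otimes X,\]
and abbreviate $\Phi=\Phi^{C_2}$. Recall from \cite{HK,HHR} that $\Phi M\simeq MO$ and $\Phi BP_\R\simeq H\F_2$. The $MO$-algebra $\Gamma=\Phi\HZ$ has
\[\pi_*\Gamma=\F_2[\beta],\qquad\beta=u_{2\sigma}/a_\sigma^2,\quad|\beta|=2.\]

\subsection{The geometric fixed points}
As $M$-modules, $BP_\R$ is a tensor product of cofibers $M/\overline x_i$ with $i\ne2^k-1$, and
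\[E=BP_\R\otimes_M\bigotimes_{k>n}M/\overline v_k.\]
The unit of the commutative $M$-algebra $\HZ$ extends over each of these cofibers. Multiplying the extensions gives maps $q_0:BP_\R\to\HZ$ and $q:E\to\HZ$.

\begin{lemma}\label{lem:shift}
There is an $MO$-module map $\mu:\Sigma^{2\ell}\Phi E\to\Phi E$ such that $\Phi q\circ\mu=\beta^\ell\cdot\Phi q$.
\end{lemma}
\begin{proof}
The class $\overline v_k$ comes from $BP_\R$, so $\Phi\overline v_k=0$ and $\Phi(M/\overline v_k)\simeq MO\oplus\Sigma^{2^k}MO$. The map to $\Gamma$ is the unit on the first summand. On the second it is given by some class $e_k\in\pi_{2^k}\Gamma$.

By the reduction theorem \cite{HK,HHR}, the product map $BP_\R\otimes_M\bigotimes_{k\ge1}M/\overline v_k\to\HZ$ is an equivalence. The square-free monomials in the $e_k$ therefore form a basis of $\F_2[\beta]$, and so $e_k=\beta^{2^{k-1}}$.

Expanding the tensor product over $k>n$, we obtain a splitting of $MO$-modules
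\[\Phi E\simeq\bigoplus_{j\ge0}\Sigma^{2\ell j}\Phi BP_\R\]
in which $\Phi q$ is $\beta^{\ell j}\cdot\Phi q_0$ on the $j$th summand. Let $\mu$ carry each summand to the next.
\end{proof}

\subsection{Lifting from the geometric fixed points}
Over $X(2^n)$ we can use transfers that generate the ideal $I_{n+1}$ itself. The resulting quotient is Eilenberg--MacLane on the underlying level.

\begin{proposition}\label{prop:lift}
An $M$-module map $g:\bP\otimes E\to\widetilde EC_2\otimes E\otimes X$ lifts to $E\otimes X$ provided that its composite with $q$ lifts to $\HZ\otimes X$.
\end{proposition}
\begin{proof}
Define classes in $\pi_*^{C_2}R$ by $j_0=\tr_e^{C_2}(1)$ and $j_i=\tr_e^{C_2}(b_{2^i-1})$ for $1\le i\le n$. The first restricts to $2$. By (\ref{eq:bk}), the restriction of $j_i$ is congruent to $v_i$ mod $I_i$. So the restrictions form a regular sequence in $\pi_*^e(E\otimes X)=S[b_1,\ldots,b_{\ell-1}]$, with quotient $H_*(X;\F_2)$.

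Since $R$ is an $\mathbb E_2$-ring, we may form the $R$-modules
\[R_i=R/j_0\otimes_R\cdots\otimes_RR/j_{i-1},\qquad R_0=R.\]
Then $R_{i+1}$ is the cofiber of a transfer on $R_i$. Restriction is an isomorphism on the integer-graded homotopy of the $R$-algebra $\HF\otimes X$, so each $j_i$ maps to zero there. The composite $E\otimes X\to\HZ\otimes X\to\HF\otimes X$ therefore extends to a map
\[E\otimes_MR_{n+1}\to\HF\otimes X.\]
This map is an underlying equivalence, so it becomes an equivalence after tensoring with $EC_{2+}$.

The obstruction to lifting $g$ is its boundary
\[\delta g:\Sigma^{-1}\bP\otimes E\to EC_{2+}\otimes E\otimes X.\]
It has trivial restriction, because the underlying spectrum of $\widetilde EC_2$ is zero. By hypothesis it dies in $EC_{2+}\otimes\HZ\otimes X$, and hence in $EC_{2+}\otimes E\otimes_MR_{n+1}$. Proposition \ref{prop:detect} with $W_i=EC_{2+}\otimes R_i$ now gives $\delta g=0$.
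\end{proof}

\subsection{An explicit orientation}
The ring $\Gamma$ has two complex orientations. One comes from $H\Z=\HZ^{C_2}\to\Gamma$, and we denote it by $x$. For the other, take the norm of the orientation of $MU$ and pull it back along the diagonal of $\CP^\infty$. This gives a class $z\in\widetilde M^{2\rho_2}(\CP^\infty)$ whose restriction to $\CP^1$ is $a_\sigma^2$ times the generator. So $\xi=\Phi z$ is a complex orientation of $MO$, and hence of $\Gamma$.

\begin{lemma}\label{lem:xi}
In $\Gamma^*(\CP^\infty)$ we have $\xi=x+\beta x^2$.
\end{lemma}
\begin{proof}
The image of $z$ in $\HZ$-cohomology is $\sum_{k\ge1}z_kx^k$, with $z_k\in\pi^{C_2}_{2k-2-2\sigma}\HZ$. This group is $\Z/2\{a_\sigma^2\}$ for $k=1$, it is $\Z\{u_{2\sigma}\}$ for $k=2$, and it vanishes for $k>2$. Restricting to $\CP^1$ shows that $z_1=a_\sigma^2$. The underlying class of $z$ is $\pm x^2$, so $z_2=\pm u_{2\sigma}$. Now divide by $a_\sigma^2$.
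\end{proof}

\begin{proposition}\label{prop:orientation}
There is a complex orientation $y$ of $H\Z\otimes X$ whose image in $(\Gamma\otimes X)^*(\CP^\infty)$ is $\sum_{k\ge1}c_k\xi^k$, where $c_1=1$ and every $c_k$ is a polynomial in $\beta^\ell$ with coefficients in the image of $MO_*X$.
\end{proposition}
\begin{proof}
On $\CP^\ell$ we may write $x=s(x_X)$ and $\xi=s'(x_X)$. Here $s(u)$ and $s'(u)$ are series modulo $u^{\ell+1}$ with leading term $u$, and their coefficients lie in $H_*(X;\Z)$ and $MO_*X$ respectively. Over the $\F_2$-algebra $\Gamma_*X$, Lemma \ref{lem:xi} gives $s'=s+\beta s^2$.

Let $s_+$ and $s'_+$ be obtained from $s$ and $s'$ by reducing mod $2$ and keeping only the terms $u^{2^i}$. In characteristic $2$ this operation commutes with squaring, so $s'_+=s_++\beta s_+^2$. Let
\[t(u)=\sum_{i=0}^nt_iu^{2^i},\qquad w(u)=\sum_{i=0}^nw_iu^{2^i}\]
be the composition inverses of $s_+$ and $s'_+$ modulo $u^{\ell+1}$. Then $t_i\in H_*(X;\F_2)$ and $w_i\in MO_*X$, with $t_0=w_0=1$. We have $t(u)\equiv w(u+\beta u^2)$ modulo $u^{\ell+1}$.

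The only term of $w(u+\beta u^2)$ of degree greater than $\ell$ is $w_n\beta^\ell u^{2\ell}$. Moreover $x=\sum_{i\ge0}\beta^{2^i-1}\xi^{2^i}$. Therefore
\[t(x)=w(\xi)+w_n\beta^\ell x^{2\ell}=w(\xi)+w_n\beta^\ell\sum_{i\ge0}\beta^{2\ell(2^i-1)}\xi^{2^{i+1}\ell}.\]
The right side has the required form. Take $y=x+\sum_{i=1}^n\widetilde t_ix^{2^i}$, where $\widetilde t_i\in H_*(X;\Z)$ lifts $t_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Proposition \ref{prop:lower} and Lemma \ref{lem:criterion}, it suffices to extend the unit $\eta:E\to E\otimes X$ over $\bP\otimes E$.

View the class $y$ of Proposition \ref{prop:orientation} as an equivariant map $\bP\to\HZ\otimes X$, and form the $M$-module map
\[y\cdot q:\bP\otimes E\to\HZ\otimes X.\]
The powers of $\xi$ split $MO\otimes\bP$ as a sum of shifts of $MO$. With respect to this splitting, the components of $\Phi(y\cdot q)$ are the maps $c_k\cdot\Phi q$.

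Write $c_k=\sum_jc_{kj}\beta^{\ell j}$ with $c_{kj}\in MO_*X$, taking $c_1=1$. By Lemma \ref{lem:shift}, the maps $\sum_jc_{kj}\mu^j$ are the components of an $MO$-module map
\[g:\bP\otimes\Phi E\to\Phi E\otimes X\]
which extends $\Phi\eta$ and satisfies $(\Phi q\otimes1)\circ g=\Phi(y\cdot q)$. We may regard $g$ as an $M$-module map $\bP\otimes E\to\widetilde EC_2\otimes E\otimes X$. Its composite with $q$ lifts to $y\cdot q$, so by Proposition \ref{prop:lift} it lifts to a map $f:\bP\otimes E\to E\otimes X$.

It remains to correct $f$ on the bottom cell. Let $f_0:E\to E\otimes X$ be the restriction of $f$, and let $\overline f_0$ be its extension to an $R$-module endomorphism of $E\otimes X$. Then $\Phi\overline f_0$ is the identity.

The class $f_0(1)-1$ comes from $\pi_0^{C_2}(EC_{2+}\otimes E\otimes X)$. By connectivity it is a transfer, so $f_0(1)$ restricts to an odd element of $\pi_0^e(E\otimes X)=\Z$. Since $\pi_*^e(E\otimes X)$ is generated by $1$ over $\pi_*^eR$, the map $\overline f_0$ is also an underlying equivalence. Hence $\overline f_0$ is an equivalence, and $\overline f_0^{\,-1}\circ f$ extends $\eta$.
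\end{proof}

\end{document}
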